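\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Lop}{\mathcal L}
\newcommand{\RePart}{\operatorname{Re}}
\newcommand{\ImPart}{\operatorname{Im}}

\title{Strip bounds for lacunary Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P=\sum_{j=1}^Ka_jH_{n_j}\) be a combination of \(K\) Hermite
polynomials, and let \(Q(z)=\sum_{j=1}^Ka_j(2z)^{n_j}\).  We prove
that if \(Q\) has \(p\) zeros in the strip \(|\ImPart z|\leq r\), then
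\(P\) has \(p\) zeros in the strip
\[
 |\ImPart z|<r+Cp(\sqrt K+p),
\]
where \(C\) is absolute.  The degrees \(n_j\) do not enter, and the
order \(\sqrt K\) is optimal.  This gives an affirmative answer to the
Makai--Tur\'an question on Hermite quadrinomials, Problem~4.6 in
Hayman's collection.  More generally, the narrowest strip about the
real axis that contains a zero of every sum
\(1+H_1+a_1H_{n_1}+\dots+a_kH_{n_k}\) has half-width
\(k/4+O(\sqrt k)\).
\end{abstract}

\maketitle

\section{Introduction}

A polynomial that begins with \(1+z\) and has \(k\) further terms
vanishes somewhere in the disk \(|z|\leq k+1\), whatever those terms
are~\cite{Fejer1908}.  Tur\'an~\cite{Turan1954} proposed that, for
expansions in Hermite polynomials, horizontal strips should take the
place of disks.  We compare the zeros of a lacunary Hermite expansion
with those of an ordinary lacunary polynomial, and deduce the Hermite
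versions of the theorems of Fej\'er and Montel.

Let \(H_n(z)=(-1)^n\e^{z^2}(d/dz)^n\e^{-z^2}\).  Given distinct
integers \(n_1,\ldots,n_K\geq0\) and complex numbers
\(a_1,\ldots,a_K\), not all zero, put
\begin{equation}\label{eq:PQ}
 P(z)=\sum_{j=1}^Ka_jH_{n_j}(z),
 \qquad
 Q(z)=\sum_{j=1}^Ka_j(2z)^{n_j}.
\end{equation}
The generating function \(\sum_nH_n(z)t^n/n!=\e^{2zt-t^2}\) shows that
\(Q\) is a Gaussian mean of \(P\):
\begin{equation}\label{eq:mean}
 Q(z)=\frac1{\sqrt\pi}\int_\R P(z+\xi)\,\e^{-\xi^2}\,d\xi,
 \qquad
 P=\sum_{j\geq0}\frac{(-1/4)^j}{j!}\,Q^{(2j)}.
\end{equation}

\subsection*{Notation}

Zeros are counted with multiplicity, and \(D(a,t)\) is the closed disk
with center \(a\) and radius \(t\).  The letters \(C\) and \(c\) stand
for positive absolute constants that may change from line to line.  We
write
\[
 \Lop=z\frac d{dz}-\frac12\frac{d^2}{dz^2},
\]
so that Hermite's equation reads \(\Lop H_n=nH_n\).

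The comparison is as follows.

\begin{theorem}[Strip bound]\label{thm:strip}
There is an absolute constant \(C_*\) with the following property.
Let \(P,Q\) be as in \eqref{eq:PQ}, let \(p\geq1\) be an integer, and
let \(r\geq0\).  If \(Q\) has at least \(p\) zeros in
\(|\ImPart z|\leq r\), then \(P\) has at least \(p\) zeros in
\[
 |\ImPart z|<r+C_*\,p\,(\sqrt K+p).
\]
\end{theorem}

Section~\ref{sec:proof} contains the proof.  We assume that \(P\) has
fewer than \(p\) zeros in a wide strip, divide them out to obtain a
zero-free factor \(F\), and argue in four steps.

\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*,
 itemsep=2pt,wide]
\item\emph{Normalization} (\S\ref{subsec:normalization}).
Let \(\lambda=\Lop F/F\).  Near a weighted maximum point of
\(|\ImPart\lambda|\), the function \(F\) approximately satisfies
\(\Lop F=\mu F\) for a nonreal constant \(\mu\).
\item\emph{The polynomial test} (\S\ref{subsec:test}).
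The operator \(\prod_j(\Lop-n_j)\) annihilates \(P\).  Applying its
factors one at a time, and following the logarithmic derivative, we
show that this is impossible if \(\mu\) is far from the real axis.
So \(\lambda\) is nearly real and varies slowly.
\item\emph{The turning point} (\S\ref{subsec:turning}).
The function \(z^2-2\lambda\) is close to the square of the holomorphic
function \(F'/F-z\).  This square must vanish somewhere, and it can have
a double zero only near the origin.  It follows that \((F'/F)'\) is
small, independently of \(\deg F\).
\item\emph{The Gaussian mean} (\S\ref{subsec:mean}).
That estimate allows us to evaluate \eqref{eq:mean} at a saddle point.
By Rouch\'e's theorem, \(Q\) has fewer than \(p\) zeros in a slightly
narrower strip.  Two routine estimates are deferred to
Appendix~\ref{app:estimates}.
\end{enumerate}

Steps~1 and~2 resemble the proof of Tan, Wang, Huang, and
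Zhen's\footnote{The authors of~\cite{TWHC2026} are Tan, Wang, Huang,
and Chen; we refer to their paper by this citation throughout.}
residual bound~\cite{TWHC2026}.  That paper normalizes a Schur-stable
polynomial at a maximum point, where it nearly solves \(G'=\mu G\),
controls its logarithmic derivative there, and reaches a contradiction
with a test polynomial.  Separation of the zeros, which is a conclusion
there, is our hypothesis, and our test polynomial is evaluated at a
differential operator.  None of the estimates of~\cite{TWHC2026} is
needed as such.  Choosing a maximum point with a weight that vanishes
on the boundary is a classical device, familiar from Bloch's theorem
and Zalcman's lemma~\cite{Zalcman1975}.

Our application concerns a question that goes back to Makai and
Tur\'an~\cite{MakaiTuran1963} and appears as Problem~4.6 in Hayman's
collection~\cite{HaymanLingham2018}.  It asks whether
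\[
 1+H_1(z)+aH_n(z)+bH_m(z)
 \qquad(2\leq n<m,\quad a,b\in\C)
\]
always has a zero in a fixed strip \(|\ImPart z|\leq T\).  For
\(k\geq1\), let \(T_k\in[0,\infty]\) be the infimum of those \(T\) for
which every polynomial
\begin{equation}\label{eq:turan}
 1+H_1+\sum_{j=1}^ka_jH_{n_j}
 \qquad(2\leq n_1<\dots<n_k,\quad a_j\in\C)
\end{equation}
has a zero in \(|\ImPart z|\leq T\).  The question is whether
\(T_2<\infty\).

\begin{corollary}[Hayman's Problem 4.6]\label{cor:46}
Every \(T_k\) is finite, and
\[
 \frac k4-\sqrt{2k+3}\leq T_k\leq\frac k4+C\sqrt k
 \qquad(k\geq1).
\]
\end{corollary}

Makai and Tur\'an proved that \(T_1\leq\e^3\).  We know of no earlier
finite bound for \(T_k\) with \(k\geq2\).  In
Section~\ref{sec:applications} we prove Corollary~\ref{cor:46},
together with a version for \(p\) zeros (Corollary~\ref{cor:montel}).

\section{Proof of the strip bound}\label{sec:proof}

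\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let \(A\geq2\) be a large absolute constant.  We shall enlarge it
finitely many times, and the constants \(C,c\) will not depend on it.
Put
\[
 m=p^2K,
 \qquad
 R=r+4A\sqrt m+200p^2,
 \qquad
 S=\{z:|\ImPart z|<R\}.
\]
Suppose that \(P\) has at most \(p-1\) zeros in \(S\).  We shall show
that \(Q\) has at most \(p-1\) zeros in \(|\ImPart z|\leq r\).  This
proves the theorem with \(C_*=\max(4A,200)\).

Write \(P=\Pi F\), where \(\Pi\) is the monic polynomial formed from
the zeros of \(P\) in \(S\).  Thus \(\deg\Pi\leq p-1\), and \(F\) has no
zero in \(S\).  The functions
\begin{equation}\label{eq:functions}
 u=\frac{F'}F,
 \qquad
 v=u-z,
 \qquad
 \lambda=\frac{\Lop F}F=zu-\frac{u^2+u'}2,
 \qquad
 w=v^2-z^2
\end{equation}
are holomorphic in \(S\), and \(u(z)\to0\) as \(z\to\infty\).  Direct
calculation gives
\begin{equation}\label{eq:identities}
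 w=u^2-2zu=-2\lambda-1-v',
 \qquad
 \frac{\Lop(\phi F)}F=\lambda\phi-v\phi'-\frac12\phi''
\end{equation}
for every holomorphic \(\phi\).

We recall Carath\'eodory's inequality.  If \(g\) is holomorphic and
\(\RePart g\leq b\) on \(D(a,\delta)\), then
\(|g^{(j)}(a)|\leq2\,j!\,(b-\RePart g(a))\delta^{-j}\) for \(j\geq1\).
Multiplying \(g\) by suitable unimodular constants gives two
consequences:
\begin{align}
 |g|\leq b\text{ on }D(a,\delta)
 &\quad\Longrightarrow\quad
 |g^{(j)}(a)|\leq\frac{2\,j!\,(b-|g(a)|)}{\delta^j},
 \label{eq:slack}\\
 |\ImPart g|\leq b\text{ on }D(a,\delta)
 &\quad\Longrightarrow\quad
 |g'(a)|\leq\frac{2b}\delta.
 \label{eq:gradient}
\end{align}

\subsection{Normalization at a maximum point}
\label{subsec:normalization}

Fix a disk \(D(z_0,t)\subset S\), and let \(U\) be the maximum of
\(|v|\) on it.  The aim of the first two steps is the estimate
\begin{equation}\label{eq:lambda-real}
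 |\ImPart\lambda|\leq C\left(\frac{mU}t+\frac{m^2}{t^2}\right)
 \qquad\text{on }D(z_0,t/2).
\end{equation}
Choose \(z_1\in D(z_0,t)\) to maximize
\((t-|z-z_0|)^2|\ImPart\lambda(z)|\).  We may assume that the maximum
is positive.  Put
\[
 t_1=\frac{t-|z_1-z_0|}2,
 \qquad
 \Delta=\frac{|\ImPart\lambda(z_1)|}2,
\]
so that the maximum equals \(8t_1^2\Delta\).  On \(D(z_1,t_1)\) we
have \(t-|z-z_0|\geq t_1\).  Hence \(|\ImPart\lambda|\leq8\Delta\)
there, and \(|v'|\leq U/t_1\) by Cauchy's estimate.  By
\eqref{eq:gradient}, \(|\lambda'|\leq32\Delta/t_1\) on
\(D(z_1,t_1/2)\).  Therefore
\[
 |\lambda-\lambda(z_1)|\leq\Delta
 \quad\text{and}\quad
 |\ImPart\lambda|\geq\Delta
 \qquad\text{on }D(z_1,t_1/32).
\]

The last disk contains \(p\) disjoint open disks of radius
\(t_1/(32p)\), and one of them contains no zero of \(\Pi\).  Let \(z_2\)
be its center, and put
\[
 \rho=\frac{t_1}{64p},
 \qquad
 N=pK.
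\]
Every point of \(D(z_2,\rho)\) is at distance at least \(\rho\) from the
zeros of \(\Pi\).  On \(D(z_2,\rho)\) we thus have
\begin{equation}\label{eq:normalized}
 |\ImPart\lambda|\geq\Delta,
 \qquad
 |\lambda'|\leq\frac\Delta\rho,
 \qquad
 |v|\leq U,
 \qquad
 |v'|\leq\frac U\rho,
 \qquad
 \left|\frac{\Pi'}\Pi\right|\leq\frac N\rho.
\end{equation}

\subsection{The polynomial test}\label{subsec:test}

Define
\[
 \phi_k=\frac1F\prod_{j=1}^k(\Lop-n_j)\,P
 \qquad(0\leq k\leq K).
\]
Then \(\phi_0=\Pi\), and \(\phi_K\equiv0\) by Hermite's equation.  We
show that \(\phi_K\equiv0\) is incompatible with
\begin{equation}\label{eq:large}
 \Delta\geq60\left(\frac{NU}\rho+\frac{N^2}{\rho^2}\right).
\end{equation}

Assume \eqref{eq:large}, and put
\[
 \delta=\frac\rho{2N},
 \qquad
 D_k=D(z_2,\rho-k\delta),
 \qquad
 b_k=\frac{N+4k}\rho\leq\frac{5N}\rho
 \qquad(0\leq k\leq K).
\]
We claim that, for \(0\leq k\leq K\),
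\begin{equation}\label{eq:induction}
 \phi_k\neq0
 \quad\text{and}\quad
 |\phi_k'/\phi_k|\leq b_k
 \qquad\text{throughout }D_k.
\end{equation}
For \(k=0\) this follows from \eqref{eq:normalized}.  Suppose that it
holds for some \(k<K\), and write \(g=\phi_k'/\phi_k\).  By
\eqref{eq:identities},
\[
 \phi_{k+1}=\chi\phi_k,
 \qquad
 \chi=\lambda-n_{k+1}-vg-\frac{g'+g^2}2.
\]
Fix \(z\in D_{k+1}\), and let \(s=b_k-|g(z)|\), so that
\(0\leq s\leq5N/\rho\).  Since \(D(z,\delta)\subseteq D_k\),
inequality \eqref{eq:slack} gives
\[
 |g'(z)|\leq\frac{4Ns}\rho,
 \qquad
 |g''(z)|\leq\frac{16N^2s}{\rho^2}.
\]
The number \(n_{k+1}\) is real.  Hence \eqref{eq:normalized} and
\eqref{eq:large} imply
\[
 |\chi(z)|\geq\Delta-\frac{5NU}\rho-\frac{23N^2}{\rho^2}
 \geq\frac\Delta2,
\]
and in particular \(\phi_{k+1}(z)\neq0\).  Differentiating \(\chi\), we
obtain
\[
\begin{aligned}
 |\chi'(z)|
 &\leq|\lambda'|+|v'g|+|vg'|+\frac12|g''|+|gg'|\\
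 &\leq\frac\Delta\rho+\frac{5NU}{\rho^2}
 +s\left(\frac{4NU}\rho+\frac{28N^2}{\rho^2}\right)
 \leq\frac{2\Delta}\rho+\frac{s\Delta}2.
\end{aligned}
\]
Consequently
\[
 \left|\frac{\phi_{k+1}'(z)}{\phi_{k+1}(z)}\right|
 \leq|g(z)|+\left|\frac{\chi'(z)}{\chi(z)}\right|
 \leq|g(z)|+s+\frac4\rho=b_{k+1}.
\]
This proves \eqref{eq:induction}.  Note that the error proportional to
\(s\) is absorbed by the margin \(b_k-|g(z)|\); this is why \(b_k\)
grows only linearly in \(k\).

The case \(k=K\) of \eqref{eq:induction} contradicts
\(\phi_K\equiv0\), so \eqref{eq:large} is false.  As
\(N/\rho=64m/t_1\) and \(t_1\leq t\), we get
\[
 8t_1^2\Delta\leq C(mUt+m^2).
\]
By the choice of \(z_1\), this proves \eqref{eq:lambda-real}.

We now transfer the estimate to \(w=-2\lambda-1-v'\).  Use
\eqref{eq:lambda-real} and \eqref{eq:gradient} for \(\lambda\), and
Cauchy's estimates for \(v'\) and \(v''\).  For every disk
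\(D(z_0,t)\subset S\) we find
\begin{equation}\label{eq:w-local}
 |\ImPart w(z_0)|+t|w'(z_0)|
 \leq C\left(\frac mt\max_{D(z_0,t)}|v|+\frac{m^2}{t^2}\right).
\end{equation}

\subsection{The turning point}\label{subsec:turning}

For \(z\in S\), put
\[
 d(z)=R-|\ImPart z|,
 \qquad
 \ell(z)=|z|+R,
 \qquad
 V(z)=|v(z)|+\ell(z).
\]
Suppose that \(d(z)\geq2\sqrt m\).  By \eqref{eq:w-local},
Lemma~\ref{lem:absorb} applies to the disk \(D(z,d(z)/2)\).  It shows
that \(|v|\leq CV(z)\) on \(D(z,d(z)/4)\), and that
\begin{equation}\label{eq:w-derivative}
 |w'|\leq\frac{CmV(z)}{d(z)^2}
 \qquad\text{on }D(z,d(z)/4).
\end{equation}
We apply \eqref{eq:w-local} to this smaller disk and use
\(m\leq d(z)^2\leq d(z)V(z)\).  The result is
\begin{equation}\label{eq:w-imaginary}
 |\ImPart w(z)|\leq\frac{CmV(z)}{d(z)}.
\end{equation}
Let \(\eta=m/R^2\), so that \(\eta\leq A^{-2}\).

\smallskip
\emph{The function \(v\) has a zero.}
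On the real axis, \(v(x)=-x+o(1)\) as \(x\to\pm\infty\).  Hence
\(\RePart v\) vanishes at some real point, where
\(\RePart(v^2)\leq0\).  Since \(\RePart(v(x)^2)\to+\infty\) as
\(x\to\infty\), there is a real \(x_*\) with \(\RePart(v(x_*)^2)=0\).
Write \(\ell_*=\ell(x_*)\).  By \eqref{eq:w-imaginary},
\[
 |v(x_*)|^2=|\ImPart w(x_*)|
 \leq C\eta R\bigl(|v(x_*)|+\ell_*\bigr).
\]
For large \(A\), this forces \(|v(x_*)|\leq\ell_*\), and then
\(|v(x_*)|^2\leq C\eta R\ell_*\).  Together with
\eqref{eq:w-derivative}, it gives
\[
 |v(z)^2-(z^2-x_*^2)|=|w(z)-w(x_*)+v(x_*)^2|
 \leq C\eta R\ell_*
 \qquad\text{on }D(x_*,R/4).
\]
Take \(\tau=R/10\) if \(|x_*|\leq R/40\), and \(\tau=R/100\) otherwise.
On the circle \(|z-x_*|=\tau\),
\[
 |z^2-x_*^2|\geq\tau\,\bigl|2|x_*|-\tau\bigr|\geq cR\ell_*.
\]
For large \(A\), Rouch\'e's theorem now provides a zero \(z_*\) of
\(v\) with \(|\ImPart z_*|\leq R/10\).

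\smallskip
\emph{The zero is near the origin.}
Since \(v^2=z^2+w\) has a multiple zero at \(z_*\),
\[
 w(z_*)=-z_*^2,
 \qquad
 w'(z_*)=-2z_*.
\]
Thus \eqref{eq:w-derivative} gives \(2|z_*|\leq C\eta(|z_*|+R)\), and
so \(|z_*|\leq C\eta R\leq R/10\).  The segment \([z_*,0]\) therefore
lies in \(D(z_*,d(z_*)/4)\), and \(|w'|\leq C\eta R\) on it.  Hence,
for large \(A\),
\begin{equation}\label{eq:w-origin}
 |w(0)|\leq C\eta^2R^2=C\eta m\leq m.
\end{equation}

\smallskip
\emph{Propagation through the strip.}
Let \(S'=\{z:d(z)\geq A\sqrt m\}\), a closed strip of half-width at
least \(3R/4\).  We claim that
\begin{equation}\label{eq:w-global}
 |w(z)|\leq Cm\left(\frac{\ell(z)}{d(z)}+\frac{\ell(z)^2}{R^2}\right)
 \leq CA^{-2}\ell(z)^2
 \qquad(z\in S').
\end{equation}
The second inequality follows from
\(\ell(z)\geq R\geq d(z)\geq A\sqrt m\).  For the first, travel from
\(0\) to \(\RePart z\) along the real axis, and then vertically to
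\(z\).  The function \(\ell\) is nondecreasing on this path.  As long
as \(|w|\leq\ell^2\), we have \(V\leq3\ell\), and hence
\(|w'|\leq Cm\ell/d^2\).  Integrating from \eqref{eq:w-origin} gives
\eqref{eq:w-global} on that part of the path.  For large \(A\) this
implies \(|w|\leq\ell^2/2\) there, so by continuity the condition
\(|w|\leq\ell^2\) never fails.  The claim follows, and
\(V\leq3\ell\) throughout \(S'\).

Consider the connected set \(S''=\{z\in S':|z|\geq R/4\}\).  On it,
\(\ell(z)\leq5|z|\) and \(|w/z^2|\leq CA^{-2}\leq1/2\).  Therefore
\(v=\pm z\sqrt{1+w/z^2}\), with the principal square root and a
constant sign.  The sign is negative, because \(u\to0\) at infinity.
It follows that, on \(S''\),
\begin{equation}\label{eq:u-bound}
 |v|\geq\frac{|z|}2,
 \qquad
 |u|\leq\frac{|w|}{|z|}
 \leq Cm\left(\frac1d+\frac{|z|}{R^2}\right)
 \leq CA^{-2}|z|.
\end{equation}
Differentiating \(w=u^2-2zu\) gives \(u'=(w'+2u)/(2v)\).  By
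\eqref{eq:w-derivative} and \eqref{eq:u-bound}, we have
\(|u'|\leq Cm/d^2\) on \(S''\).  The maximum principle then gives
\(|u|\leq Cm/R\) and \(|u'|\leq Cm/R^2\) on \(D(0,R/4)\).

It remains to estimate \(\ImPart u\) at a point \(z=x+iy\) of \(S'\).
If \(|x|\leq R\), the bounds just proved give \(|u|\leq Cm/d\).  If
\(|x|>R\), use
\[
 \ImPart w=2(\RePart u-x)\ImPart u-2y\RePart u.
\]
For large \(A\), \eqref{eq:u-bound} gives \(|\RePart u-x|\geq|x|/2\).
Both \(|\ImPart w|\) and \(|yu|\) are at most \(Cm|x|/d\), by
\eqref{eq:w-imaginary} and \eqref{eq:u-bound}.  So in either case
\(|\ImPart u|\leq Cm/d\).  We now fix \(A\) so large that
\begin{equation}\label{eq:flat}
 |u'|\leq\frac{Cm}{d^2}\leq\frac1{100},
 \qquad
 |\ImPart u|\leq\frac{Cm}d\leq\sqrt m
 \qquad\text{on }S'.
\end{equation}

\subsection{Evaluation of the Gaussian mean}\label{subsec:mean}

For \(\zeta\in S\), define the holomorphic functions
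\[
 Z(\zeta)=\zeta-\frac{u(\zeta)}2,
 \qquad
 G(\zeta)=\frac{\e^{u(\zeta)^2/4}}{F(\zeta)}\,Q(Z(\zeta)).
\]
If \(\zeta\in S'\) and \(\xi\in\R\), Taylor's formula for \(\log F\)
and \eqref{eq:flat} give
\[
 F(\zeta+\xi)=F(\zeta)\,\e^{\xi u(\zeta)+E(\xi)},
 \qquad
 |E(\xi)|\leq\frac{\xi^2}{200}.
\]
In \eqref{eq:mean}, take \(z=Z(\zeta)\) and replace \(\xi\) by
\(\xi+u(\zeta)/2\).  This shift of the contour is permitted because
\(P\) is a polynomial.  The terms linear in \(\xi\) cancel, and we
obtain
\begin{equation}\label{eq:G}
 G(\zeta)=\frac1{\sqrt\pi}\int_\R
 \Pi(\zeta+\xi)\,\e^{E(\xi)-\xi^2}\,d\xi.
\end{equation}

The interval \([r+3A\sqrt m,\,R-A\sqrt m]\) has length \(200p^2\).
Since \(\Pi\) has at most \(p-1\) zeros, the interval contains a number
\(h\) whose distance from \(|\ImPart\beta|\) is at least \(100p\) for
every zero \(\beta\) of \(\Pi\).  By \eqref{eq:G} and
Lemma~\ref{lem:gauss}, we have \(|G-\Pi|<|\Pi|\) on the boundary of the
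rectangle \(|\RePart\zeta|\leq X\), \(|\ImPart\zeta|\leq h\) for all
large \(X\).  Rouch\'e's theorem shows that \(G\), and hence
\(Q\circ Z\), has at most \(p-1\) zeros in \(|\ImPart\zeta|<h\).

Finally, let \(|\ImPart z|\leq r\).  By \eqref{eq:flat}, the map
\(\zeta\mapsto z+u(\zeta)/2\) is a contraction of the closed strip
\(|\ImPart\zeta|\leq h\) into its interior.  Its fixed point satisfies
\(Z(\zeta)=z\).  Thus every zero of \(Q\) in \(|\ImPart z|\leq r\) comes
from a zero of \(Q\circ Z\) in \(|\ImPart\zeta|<h\) of at least the
same multiplicity, and different zeros come from different points.
Hence \(Q\) has at most \(p-1\) zeros in \(|\ImPart z|\leq r\), as
required.
\end{proof}

A single power of a linear polynomial shows that the dependence on
\(K\) has the right order.

\begin{corollary}\label{cor:sharp}
For \(K\geq3\), let \(\omega_K\) be the least number such that
\[
 \min_{P(z)=0}|\ImPart z|\leq\min_{Q(z)=0}|\ImPart z|+\omega_K
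\]
for all nonconstant pairs \eqref{eq:PQ}.  Then
\(\sqrt{(K-2)/2}\leq\omega_K\leq2C_*\sqrt K\).
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:strip} with \(p=1\).  For the lower
bound, put \(n=K-1\), and let \(x_n\) be the largest zero of \(H_n\).
The zeros of \(H_n\) are real and symmetric about \(0\), and their
squares sum to \(n(n-1)/2\).  Hence \(x_n^2\geq(n-1)/2\).  The
polynomial \(P(z)=(z-ix_n)^n\) is a combination of \(H_0,\ldots,H_n\),
and its only zero is \(ix_n\).  By \eqref{eq:mean} and the generating
function,
\[
 Q(0)=\frac{(-i)^n}{\sqrt\pi}\int_\R(x_n+i\xi)^n\e^{-\xi^2}\,d\xi
 =\left(-\frac i2\right)^nH_n(x_n)=0.
 \qedhere
\]
\end{proof}

\section{Application to the Landau--Fej\'er--Montel problem}
\label{sec:applications}

Theorem~\ref{thm:strip} reduces the study of \eqref{eq:turan} to a
statement about ordinary polynomials.  We obtain that statement from
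Fej\'er's elimination argument~\cite{Fejer1908}, with a vertical strip
in place of his disk.

\begin{proposition}[Fej\'er's bound for a strip]\label{prop:fejer}
Let \(2\leq n_1<\dots<n_k\) and \(b_1,\ldots,b_k\in\C\).  Then
\(Q(z)=1+2z+\sum_{j=1}^kb_jz^{n_j}\) has a zero with
\[
 |\ImPart z|\leq\frac14\prod_{j=1}^k\frac{n_j}{n_j-1}\leq\frac{k+1}4.
\]
\end{proposition}

\begin{proof}
The second inequality follows from \(n_j\geq j+1\).  For the first, we
may discard the terms with \(b_j=0\).  Let \(r\) be the least value of
\(|\ImPart z|\) at a zero of \(Q\); we may assume that \(r>0\).  Since
\(|\RePart(1/z)|\leq1/(2|\ImPart z|)\), the reciprocals of the zeros of
\(Q\) lie in the convex set
\[
 \Sigma=\left\{\zeta:|\RePart\zeta|\leq\frac1{2r}\right\}.
\]
Suppose that \(q\) has degree \(n\geq2\), that \(q(0)=1\), and that the
reciprocals of its zeros lie in \(\Sigma\).  Put \(q_1=q-zq'/n\).  Then
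\[
 \frac d{d\zeta}\bigl(\zeta^nq(1/\zeta)\bigr)=n\zeta^{n-1}q_1(1/\zeta).
\]
By the Gauss--Lucas theorem, the reciprocals of the zeros of \(q_1\)
also lie in \(\Sigma\).  Passing from \(q\) to \(q_1\) multiplies the
coefficient of \(z^j\) by \(1-j/n\), and so removes the leading term.
After \(k\) such steps, \(Q\) has become
\(1+2z\prod_j(1-1/n_j)\).  Hence \(2\prod_j(1-1/n_j)\leq1/(2r)\), which
is the assertion.
\end{proof}

Montel's extension of Fej\'er's theorem transfers in the same way.  It
states the following; see \cite{Montel1923} and
\cite[Chapter~VIII]{Marden1966}.  Given \(k\) and
\(b_0,\ldots,b_p\in\C\) with \(b_p\neq0\), there is a disk about the
origin that contains at least \(p\) zeros of every polynomial obtained
from \(b_0+\dots+b_pz^p\) by adding \(k\) monomials of degree greater
than \(p\).

\begin{corollary}[Montel's theorem for Hermite expansions]
\label{cor:montel}
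Let \(p,k\geq1\) and \(c_0,\ldots,c_p\in\C\), with \(c_p\neq0\).  There
is a number \(T=T(c_0,\ldots,c_p,k)\) such that every polynomial
\[
 \sum_{j=0}^pc_jH_j+\sum_{j=1}^ka_jH_{n_j}
 \qquad(p<n_1<\dots<n_k,\quad a_j\in\C)
\]
has at least \(p\) zeros in \(|\ImPart z|\leq T\).
\end{corollary}

\begin{proof}
Let \(r\) be the radius given by Montel's theorem for \(b_j=2^jc_j\).
Apply Theorem~\ref{thm:strip} with this \(r\) and \(K=p+1+k\).
\end{proof}

Two earlier results are closest to ours.  The first is the bound of
Makai and Tur\'an~\cite{MakaiTuran1963}, later sharpened by
Schmeisser~\cite{Schmeisser1972}; it is independent of the degree but
allows only one free term.  The second allows any number of terms but
depends on the degree.  It comes from Grace's theorem
\cite[\S15]{Marden1966}: if \(f\) and \(g\) have degree \(n\) and
\[
 \sum_{j=0}^n(-1)^jf^{(j)}(0)\,g^{(n-j)}(0)=0,
\]
then every closed disk that contains all the zeros of \(g\) contains a
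zero of \(f\).  Let \(P,Q\) have degree \(n\), and take
\(f=Q(z_0+\cdot)\) and \(g=H_n\).  Then
\(g^{(n-2j)}(0)=2^nn!\,(-1/4)^j/j!\) and the other derivatives vanish
at \(0\), so the sum equals \(2^nn!\,P(z_0)\) by \eqref{eq:mean}.  The
zeros of \(H_n\) lie in \(|z|\leq\sqrt{2n+1}\)
\cite[Chapter~VI]{Szego1975}, and therefore
\begin{equation}\label{eq:grace}
 \text{every zero of \(P\) is within \(\sqrt{2n+1}\) of a zero of \(Q\).}
\end{equation}
Using \(H_n(iz)\) instead gives the same statement with \(P\) and \(Q\)
interchanged.  For distances to the real axis, Theorem~\ref{thm:strip}
replaces the degree in this last bound by the number of terms.

\begin{proof}[Proof of Corollary~\ref{cor:46}]
If \(P\) has the form \eqref{eq:turan}, then \(Q\) has the form treated
in Proposition~\ref{prop:fejer}.  Theorem~\ref{thm:strip} with \(p=1\)
and \(K=k+2\) gives
\[
 T_k\leq\frac{k+1}4+C_*\bigl(\sqrt{k+2}+1\bigr)
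 \leq\frac k4+C\sqrt k.
\]

For the lower bound, let \(n\) be the even number in \(\{k,k+1\}\), and
put
\[
 Q(z)=\left(1+\frac{4z}n+\frac{8z^2}{n^2}\right)^{n/2}.
\]
Then \(Q(z)=1+2z+O(z^2)\) and \(\deg Q=n\leq k+1\), so the
corresponding \(P\) has the form \eqref{eq:turan}.  The zeros of \(Q\)
are \((-1\pm i)n/4\).  By \eqref{eq:grace}, every zero of \(P\)
satisfies
\[
 |\ImPart z|\geq\frac n4-\sqrt{2n+1}\geq\frac k4-\sqrt{2k+3}.
 \qedhere
\]
\end{proof}

\section{Further questions}

Corollary~\ref{cor:46} gives the leading term of \(T_k\).  We do not
know the true size of \(T_k-k/4\), or the exact value of \(T_2\).  The
constant \(C_*\) could be computed from the proof, but the result would
be far from optimal.  The dependence on \(p\) in
Theorem~\ref{thm:strip} comes from two crude ways of avoiding the zeros
of \(\Pi\), and it is natural to ask whether \(C\sqrt K\) suffices for
every \(p\).

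One may also ask whether the theorem remains true with \(P\) and \(Q\)
interchanged.  Finally, \S\S\ref{subsec:normalization}--\ref{subsec:test}
use little about \(\Lop\) beyond its order and the reality of its
eigenvalues.  This suggests analogues for lacunary Laguerre and Jacobi
expansions, for which the last two steps would have to be replaced.

\section*{Disclosure of automated assistance}

This manuscript was prepared by an AI system.  No step of the argument
depends on machine computation.

\appendix

\section{Two elementary estimates}\label{app:estimates}

The first lemma replaces a local maximum by a point value in
\S\ref{subsec:turning}.  The second controls the integral in
\S\ref{subsec:mean}.

\begin{lemma}\label{lem:absorb}
Let \(v\) be holomorphic on \(D(z_0,t)\), let \(w=v^2-z^2\), and let
\(0<m\leq t^2\).  Suppose that
\[
 |w'(z)|\leq C_1\left(\frac m{\tau^2}\max_{D(z,\tau)}|v|
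 +\frac{m^2}{\tau^3}\right)
\]
whenever \(D(z,\tau)\subseteq D(z_0,t)\).  Put
\(V_0=|v(z_0)|+|z_0|+t\).  Then
\[
 |v|\leq C_2V_0,
 \qquad
 |w'|\leq\frac{C_2mV_0}{t^2}
 \qquad\text{on }D(z_0,t/2),
\]
where \(C_2\) depends only on \(C_1\).
\end{lemma}

\begin{proof}
Write \(\delta(z)=t-|z-z_0|\), and let \(\Theta\) be the maximum of
\(\delta^3|w'|\) on the disk.  Integration along a radius gives
\(|w(z)-w(z_0)|\leq\Theta/\delta(z)^2\).  Also
\(|z^2-z_0^2|\leq t(2|z_0|+t)\).  Hence
\(|v(z)|^2\leq V_0^2+\Theta/\delta(z)^2\), and so
\begin{equation}\label{eq:v-Theta}
 |v(z)|\leq V_0+\frac{\sqrt\Theta}{\delta(z)}.
\end{equation}
If \(\Theta>0\), apply the hypothesis at a point where \(\Theta\) is
attained, with \(\tau=\delta/2\).  By \eqref{eq:v-Theta},
\[
 \Theta\leq8C_1\bigl(mtV_0+m\sqrt\Theta+m^2\bigr).
\]
Since \(m\leq t^2\leq tV_0\), it follows that \(\Theta\leq C_3mtV_0\),
with \(C_3\) depending only on \(C_1\).  On \(D(z_0,t/2)\) we have
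\(\delta\geq t/2\), which gives the bound for \(w'\).  The bound for
\(v\) follows from \eqref{eq:v-Theta} and \(\Theta\leq C_3t^2V_0^2\).
\end{proof}

\begin{lemma}\label{lem:gauss}
Let \(\Pi\) be a nonzero polynomial of degree at most \(p\), and let
\(\zeta\) be at distance at least \(100p\) from each of its zeros.  If
\(E\colon\R\to\C\) is continuous and \(|E(\xi)|\leq\xi^2/200\), then
\[
 \left|\frac1{\sqrt\pi}\int_\R\Pi(\zeta+\xi)\,\e^{E(\xi)-\xi^2}\,d\xi
 -\Pi(\zeta)\right|<|\Pi(\zeta)|.
\]
\end{lemma}

\begin{proof}
We have \(\Pi(\zeta+\xi)/\Pi(\zeta)=\prod_\beta(1+\xi/(\zeta-\beta))\),
where \(\beta\) runs over the zeros.  Expanding the product and the
exponential, and using \(2|\xi|\leq1+\xi^2\), we get
\[
 \left|\frac{\Pi(\zeta+\xi)}{\Pi(\zeta)}\,\e^{E(\xi)}-1\right|
 \leq\exp\left(\frac{|\xi|}{100}+\frac{\xi^2}{200}\right)-1
 \leq\exp\left(\frac1{200}+\frac{\xi^2}{100}\right)-1.
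\]
The integral of the right-hand side against
\(\pi^{-1/2}\e^{-\xi^2}d\xi\) equals
\(\e^{1/200}(99/100)^{-1/2}-1\), which is less than \(1\).
\end{proof}

\end{document}
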